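\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sR}{\mathcal R}
\newcommand{\sV}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Compactifications of $(\mathbb C^*)^n$ and projective bundles over complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
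We classify, in every dimension, the compact K\"ahler manifolds which compactify
$(\C^*)^n$ by a smooth connected nef hypersurface. They are projective bundles over
complex tori, and correspond to pairs consisting of a torus and a nilpotent commutative
algebra. Nefness is automatic for $n\le 4$. Without nefness we still obtain a projective
bundle, provided $n\not\equiv 6$ mod $8$.
\end{abstract}

\maketitle

\section{Introduction}

Serre observed that a suitable ruled surface over an elliptic curve contains a section
whose complement is biholomorphic to $(\C^*)^2$, see \cite[VI.3]{Ha70}. Thus a Stein
manifold can have a smooth boundary divisor which is not ample. The compactifications of
$(\C^*)^2$ were subsequently determined by Simha, Ueda and Suzuki \cite{Si78,Ue79,Su79}.
In the K\"ahler case, Serre's are the only ones with smooth connected boundary.

In higher dimensions there are analogous examples, the canonical extensions of complex
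tori \cite[Prop.~2.13]{GW20}, but we know of no classification. The question belongs to
the general problem of describing smooth hypersurfaces with Stein complement \cite{HP21}.
We answer it when the boundary is nef, and find further compactifications in every even
dimension $n\ge4$. The first step needs only the homotopy type of the complement.

Call a pair $(X,Y)$ \emph{linear} if there is an exact sequence of vector bundles
$$0\to\sO_A\to\sV\to\sF\to0$$
on the Albanese torus $A$ of $X$ such that $(X,Y)\simeq(\PP(\sV),\PP(\sF))$ over $A$. In
that case $X\setminus Y$ is an affine bundle over $A$, hence homotopy equivalent to $A$.

\begin{theorem}\label{thmA}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $Y\subset X$ be a smooth
connected hypersurface. Suppose that $X\setminus Y$ is homotopy equivalent to $(S^1)^b$.
Then $b$ is even and $m:=n-\frac b2$ is positive. Moreover:
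\begin{enumerate}
\item If $m\not\equiv3$ mod $4$, or if $m=3$, then $(X,Y)$ is linear.
\item If $(X,Y)$ is not linear, then $c_1(X)=\frac{m+1}2\,c_1(\sO_X(Y))$, and the general
fibre of the Albanese map is a Fano manifold of dimension $m$ and index $\frac{m+1}2$.
\item If $b>0$, if $X\setminus Y$ is Stein and if $Y$ is nef, then $(X,Y)$ is linear,
whatever the value of $m$.
\end{enumerate}
\end{theorem}

For $b=0$, Items (1) and (2) are results of Peternell \cite{Pe24} and Li--Peternell
\cite{LP25} on a conjecture of Fujita \cite{Fu80}, and we prove nothing new in that case.
Chi Li and Zhou \cite[Thm.~1.1]{LZ24} showed that $(\PP_n,\PP_{n-1})$ is the only such pair
with $X\setminus Y\simeq\C^n$. Together with their theorem we obtain

\begin{corollary}
Let $X$ be a compact K\"ahler manifold and $Y\subset X$ a smooth connected hypersurface
with $X\setminus Y\simeq\C^a\times(\C^*)^b$. Then $b$ is even. If $Y$ is nef, or if
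$2a+b\not\equiv6$ mod $8$, then $(X,Y)$ is linear.
\end{corollary}

For $a=0$ the bundles can be listed. Let $A=V/\Lambda$ be a complex torus of dimension
$g$ and let $\bar V$ be the conjugate vector space. Let $\mu$ be a commutative,
associative and nilpotent multiplication on $\bar V$, and let $R=\C\oplus\bar V$ be the
algebra obtained by adjoining a unit. Writing $P(R)$ for the space of lines in $R$, we put
$$X_{A,\mu}=\big(V\times P(R)\big)/\Lambda,\qquad
\lambda\cdot(v,[x])=(v+\lambda,[e^{\bar\lambda}x]).$$
Let $Y_{A,\mu}$ be the image of $V\times P(\bar V)$.

\begin{theorem}\label{thmB}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ and let $Y\subset X$ be a
smooth connected nef hypersurface. The following are equivalent.
\begin{enumerate}
\item $X\setminus Y$ is biholomorphic to $(\C^*)^n$.
\item $X\setminus Y$ is Stein, homotopy equivalent to $(S^1)^n$, and $c_1(X\setminus Y)=0$.
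\item $n=2g$ and $(X,Y)\simeq(X_{A,\mu},Y_{A,\mu})$ for some $(A,\mu)$ with $\dim A=g$.
\end{enumerate}
Every $(A,\mu)$ occurs. Two of them give isomorphic pairs if and only if there is an
isomorphism of the tori which identifies the multiplications.
\end{theorem}

The canonical extensions are the case $\mu=0$. If $n\le4$, then (1) forces $Y$ to be nef
(Proposition \ref{dim4}). So the K\"ahler compactifications of $(\C^*)^4$ with smooth
connected boundary are completely classified: over each two-dimensional torus there is
the one with $\mu=0$, and a two-parameter family with $R\simeq\C[t]/(t^3)$.

Boundaries which are not nef are not fully understood. For them we do not exclude
alternative (2) of Theorem \ref{thmA} when $m=7,11,\dots$, and we do not know whether they
occur for $(\C^*)^n$ with $n\ge6$. See Section \ref{sec:rest}.

\section{Proof of Theorem \ref{thmA}(1) and (2)}

Let $X$ and $Y$ be as in Theorem \ref{thmA}. We write $U=X\setminus Y$, $L=\sO_X(Y)$ and
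$y=c_1(L)$. Let $i:Y\to X$ be the inclusion, $\alpha:X\to A=V/\Lambda$ the Albanese map
and $g=\dim A$. The restriction of $\alpha$ to $Y$ is also called $\alpha$. We begin with
the topology of the pair.

\begin{proposition}\label{basic}
\begin{enumerate}
\item We have $b=2g$ and $m=n-g\ge1$. The map $\alpha|_U$ is a surjective homotopy
equivalence.
\item $H^2(X,\Z)=\Z y\oplus\alpha^*H^2(A,\Z)$, and $y+\alpha^*\eta$ is a K\"ahler class
for some K\"ahler class $\eta$ on $A$.
\item The map $\alpha$ is flat. Every fibre $F$ is reduced and irreducible of dimension
$m$, and $L|_F$ is ample of degree one.
\end{enumerate}
\end{proposition}

\begin{proof}
Cohomology has integer coefficients unless stated otherwise. In the Gysin sequence
$$0\to H^1(X)\to H^1(U)\to H^0(Y)\to H^2(X)$$
the last map is injective, because $X$ is K\"ahler. So $b=2g$, and $\alpha|_U$ induces an
isomorphism on $H^1$. As $U$ and $A$ are Eilenberg--MacLane spaces for $\Z^b$, it is a
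homotopy equivalence. It is surjective, since it does not kill $H^{2g}(A)$.

It follows that the Gysin sequence splits: $i_*$ is injective and
\begin{equation}\label{split}
H^k(X)=\alpha^*H^k(A)\oplus i_*H^{k-2}(Y).
\end{equation}
The map $H^k_c(U)\to H^k(X)$ is Poincar\'e dual to $H_{2n-k}(U)\to H_{2n-k}(X)$, which is
injective. Hence $i^*$ is surjective, and $i_*H^{k-2}(Y)=y\,H^{k-2}(X)$. So $y$ generates
$H^*(X)$ as an algebra over $H^*(A)$. For the Poincar\'e polynomials we get
$$P_X=P_A+t^2P_Y,\qquad P_X=P_Y+t^{2m}P_A .$$
Thus $m\ge1$ and $P_X=(1+t^2+\dots+t^{2m})P_A$. This proves (1).

The description of $H^2(X)$ is \eqref{split}. Write a K\"ahler class as
$\omega=cy+\alpha^*\eta$, with $\eta$ of type $(1,1)$. For a general fibre $F$ we have
$0<\int_F\omega^m=c\int_{Y\cap F}\omega^{m-1}$, so $c>0$. Dividing by $c$ and adding a
large K\"ahler class to $\eta$ gives (2). In particular $L$ is ample on all fibres.

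The Gysin map $\alpha_*:H^{2m}(X)\to H^0(A)$ is surjective, being the map
$H_{2g}(X)\to H_{2g}(A)$. It kills $y^j\alpha^*H^{2m-2j}(A)$ for $j<m$. Hence
$\alpha_*y^m=1$. Therefore $1,y,\dots,y^m$ are linearly independent over $H^*(A,\Q)$, and
by the formula for $P_X$ they are a basis of $H^*(X,\Q)$. Consequently $y^{m+1}$ lies in
the ideal generated by $\alpha^*H^{>0}(A,\Q)$, so it vanishes on every fibre. All fibres
thus have dimension $m$, and $\alpha$ is flat. A fibre has degree one, so it is
irreducible and generically reduced. Being a local complete intersection, it is reduced.
\end{proof}

We do not know at this point that $\alpha$ is smooth, nor do we know the cohomology of its
fibres. The next result serves as a substitute. The Fourier--Mukai transform is used as in
Hacon's approach to generic vanishing \cite{Ha04}.

\begin{proposition}\label{direct}
For all $p$, the natural map $\Omega^p_A\to R\alpha_*\Omega^p_X(\log Y)$ is an isomorphism.
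\end{proposition}

\begin{proof}
Let $P\in\Pic^0(A)$, and let $\mathbb L$ be the unitary local system defining it. We omit
pull-backs from the notation. Since $H^k(A,\mathbb L)\simeq H^k(U,\mathbb L)$, the
splitting \eqref{split} holds with coefficients in $\mathbb L$. It respects the Hodge
decompositions, so
$$H^q(X,\Omega^p_X\otimes P)=H^q(A,\Omega_A^p\otimes P)\oplus
H^{q-1}(Y,\Omega_Y^{p-1}\otimes P).$$
Up to a constant, the inclusion of the second summand is the connecting map of
\begin{equation}\label{res}
0\to\Omega_X^p\to\Omega^p_X(\log Y)\to\Omega_Y^{p-1}\to0
\end{equation}
twisted by $P$. Hence $H^q(A,\Omega^p_A\otimes P)\simeq H^q(X,\Omega^p_X(\log Y)\otimes P)$
for all $q$.

Let $C$ be the cone of the map in the statement. We have shown that
$R\Gamma(A,C\otimes P)=0$ for every $P$. By base change and Nakayama's lemma, the
Fourier--Mukai transform of $C$ vanishes. This transform is an equivalence of bounded
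derived categories with coherent cohomology, also for non-algebraic tori
\cite{Mu81,BBP07}. So $C=0$.
\end{proof}

For $g=0$, the first two formulas below are the Euler number and the identity of
Libgober--Wood \cite{LW90}. The last one is of the type appearing in \cite{BCOV94}.

\begin{proposition}\label{chern}
Let $(Z,k)$ be $(X,m)$ or $(Y,m-1)$, assume $k\ge1$, and put $c_j=c_j(Z)$. Then in
$H^0(A,\Q)$ we have
\begin{equation}\label{deg0}
\alpha_*c_k=k+1,\qquad \alpha_*(c_1c_{k-1})=\tfrac12k(k+1)^2,
\end{equation}
and in $H^2(A,\Q)$ we have
\begin{equation}\label{deg2}
\alpha_*c_{k+1}=0,\qquad\alpha_*(c_1c_k)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\Phi_Z(t)=\sum_pt^p\ch(R\alpha_*\Omega_Z^p)$. We use the Grothendieck--Riemann--Roch
theorem for complex manifolds \cite{OTT85}; note that $\td(A)=1$. Proposition \ref{direct}
and \eqref{res} give
$$\Phi_X+t\,\Phi_Y=(1+t)^g .$$
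The kernel of $\Omega^p_X\to\Omega^p_Y$ is
$\Omega^p_X(\log Y)\otimes L^{-1}\simeq\Omega_X^{n-p}(\log Y)^*\otimes K_X$. By relative
duality and Proposition \ref{direct}, its derived direct image has Chern character
$(-1)^m\binom g{n-p}$. Thus
$$\Phi_X-\Phi_Y=(-t)^m(1+t)^g .$$
Solving these equations and setting $z=1+t$, we find in both cases
\begin{equation}\label{Phi}
\Phi_Z=z^g\sum_{p=0}^k(1-z)^p
=z^g\Big(k+1-\tbinom{k+1}2z+\tbinom{k+1}3z^2-\cdots\Big)\in H^0(A,\Q)[z].
\end{equation}
On the other hand, let $x_1,\dots,x_{g+k}$ be the Chern roots of $T_Z$. Then
$\Phi_Z=\alpha_*\prod_jq(x_j)$, where
$$q(x)=\frac{x(1+te^{-x})}{1-e^{-x}}=z+\Big(1-\frac z2\Big)x+\frac z{12}x^2+z\,O(x^4).$$
The part of degree $d\ge1$ of this product is
$$z^{g+k-d}\Big[\Big(1-\frac z2\Big)^dc_d+\frac{z^2}{12}\big(c_1c_{d-1}-d\,c_d\big)
+O(z^3)\Big].$$
Compare the coefficients of $1$ and $z^2$ in the bracket with \eqref{Phi}. For $d=k$ this
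gives \eqref{deg0}, and for $d=k+1$ it gives \eqref{deg2}.
\end{proof}

By Proposition \ref{basic}(2) we may write
$$c_1(X)=ry+\alpha^*\beta,\qquad c_1(Y)=(r-1)y+\alpha^*\beta,$$
with $r\in\Z$ and $\beta\in H^2(A,\Z)$. The quadratic equation for $r$ in the next proof
is due to Peternell \cite{Pe24}, and the use of parity to Ping Li \cite{LP25}, both for
$g=0$.

\begin{proposition}\label{roots}
Either $r=m+1$, or
$$r=\tfrac{m+1}2,\qquad\beta=0,\qquad m\equiv3 \bmod 4,\qquad m\ge7.$$
\end{proposition}

\begin{proof}
If $m=1$, then $r=\alpha_*c_1(X)=2$. Let $m\ge2$. The normal bundle sequence gives
$c_j(X)|_Y=c_j(Y)+y\,c_{j-1}(Y)$. Put $e=\alpha_*(y\,c_{m-2}(Y))\in\Q$. By \eqref{deg0}
we have $\alpha_*(y\,c_{m-1}(X))=m+e$, and
$$r(m+e)=\tfrac12m(m+1)^2,\qquad(r-1)e=\tfrac12(m-1)m^2 .$$
Here $\beta$ does not contribute, for degree reasons. Eliminating $e$ yields
$$(r-m-1)(2r-m-1)=0 .$$
Next put $\gamma=\alpha_*(y\,c_{m-1}(Y))\in H^2(A,\Q)$. As $\alpha_*c_m(Y)=0$, we also have
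$\gamma=\alpha_*(y\,c_m(X))$. The second formula of \eqref{deg2} now reads
$$r\gamma+(m+1)\beta=0,\qquad(r-1)\gamma+m\beta=0 .$$
Hence $\gamma=-\beta$ and $(m+1-r)\beta=0$.

Suppose that $r\ne m+1$. Then $2r=m+1$ and $\beta=0$. On a general fibre $F$ the number
$(K_F+(m-1)L)\cdot L^{m-1}=m-1-r$ is even, because the sectional genus is an integer. So
$r$ is even and $m\equiv3$ mod $4$. If $m=3$, the surface $Y\cap F$ has $c_1^2=1$ and
$c_2=3$, which contradicts Noether's formula.
\end{proof}

To prove Items (1) and (2) of the theorem, it remains to see that $(X,Y)$ is linear if
$r=m+1$. In this case the general fibre is $(\PP_m,\sO(1))$ by Kobayashi--Ochiai
\cite{KO73}. By semicontinuity, $h^0(F,L|_F)\ge m+1$ for every fibre $F$. An irreducible
compact complex space of dimension $m$, carrying an ample line bundle of degree one with
$m+1$ independent sections, is projective space \cite[Thm.~1.1]{KO73}. So all fibres are
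$(\PP_m,\sO(1))$, and $X=\PP(\sV)$ with $\sV=\alpha_*L$. The equation of $Y$ is a section
of $\sV$. It has no zeros, because $\alpha|_U$ is surjective. Thus $Y=\PP(\sV/\sO_A)$.

\section{Proof of Theorem \ref{thmA}(3)}\label{sec:nef}

In this section we keep the previous notation and assume that
\begin{equation}\label{ass}
g\ge1,\qquad Y\text{ is nef},\qquad\beta=0 .
\end{equation}
Then $c_1(X)=ry$ with $r>0$, so $-K_X$ is nef and the general fibre of $\alpha$ is Fano.
Cao and H\"oring \cite{CH17} proved that the Albanese map of a compact K\"ahler manifold
with nef anticanonical bundle is a submersion whenever its general fibre is weak Fano.
So $\alpha$ is a submersion. Let $F$ be the fibre over the origin, $Y_F=Y\cap F$ and
$U_F=F\setminus Y_F$.

We need local constancy of the pair, not only of $X$. The argument is that of
\cite{CH17,Ca19}, and we include it.

\begin{proposition}\label{flat}
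There is a homomorphism $\rho:\Lambda\to\Aut(F,Y_F)$ such that $(X,Y)$ is the quotient of
$(V\times F,V\times Y_F)$ by $\lambda\cdot(v,x)=(v+\lambda,\rho(\lambda)x)$. In particular
$Y_F$ is smooth and $U_F$ is contractible.
\end{proposition}

\begin{proof}
We use the following theorem of Berndtsson \cite{Be09}. Let $\pi:Z\to A$ be a submersion
from a compact K\"ahler manifold, and let $M$ be a Hermitian line bundle with curvature at
least $\pi^*\tau$, where $\tau$ is a closed $(1,1)$-form. Then the $L^2$-metric on
$\pi_*(K_{Z/A}\otimes M)$ has curvature at least $\tau$. For projective $\pi$ and a direct
image of rank one, the same holds for singular metrics which are integrable on a general
fibre \cite{BP08}.

Represent $\eta$ by a constant form. For $0<\varepsilon<1$ the class
$y+\varepsilon\alpha^*\eta$ is K\"ahler, so $y$ contains a smooth form
$\theta_\varepsilon\ge-\varepsilon\alpha^*\eta$. Fix $k\ge1$. By Kodaira vanishing,
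$\sR_k=\alpha_*L^k$ is locally free, of rank $s$ say. Berndtsson's theorem for
$M=L^k\otimes K_X^{-1}$ shows that $\sR_k$ is nef. So the constant form $\gamma$
representing $c_1(\sR_k)$ is semipositive.

Let $\pi:Z\to A$ be the $s$-fold fibre product of $X$ over $A$. Let $L_Z$ be the tensor
product of the $s$ pull-backs of $L$, and $\Theta_\varepsilon$ the sum of the pull-backs of
$\theta_\varepsilon$. The inclusion $\det\sR_k\subset\sR_k^{\otimes s}=\pi_*L_Z^k$ defines
a divisor $D\in|L_Z^k\otimes\pi^*\det\sR_k^{-1}|$ which contains no fibre. Choose
$0<\delta<r/k$ so small that $\delta D$ is klt on a general fibre. The current
$$\delta\big([D]+\pi^*\gamma\big)+(r-k\delta)\Theta_\varepsilon
\ \ge\ \pi^*(\delta\gamma-rs\varepsilon\eta)$$
represents $c_1(Z)$, so it is the curvature of a singular metric on $K_Z^{-1}$. Hence
$\pi_*(K_{Z/A}\otimes K_Z^{-1})\simeq\sO_A$ has a singular metric with curvature at least
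$\delta\gamma-rs\varepsilon\eta$. Averaging over $A$ gives
$\delta\gamma\le rs\varepsilon\eta$ for all $\varepsilon$. Thus $\gamma=0$.

So $\sR_k$ is numerically flat, and hence is a successive extension of Hermitian flat
bundles \cite[Thm.~1.18]{DPS94}. By \cite[\S3]{Si92}, such bundles carry canonical flat
connections, compatible with tensor products, for which all holomorphic homomorphisms are
parallel. Therefore the multiplication of the algebra $\bigoplus_k\sR_k$ is parallel, and
so is the section of $\sR_1$ defining $Y$. Taking the relative Proj gives $\rho$. Finally,
$U\to A$ is now a fibre bundle and a homotopy equivalence, so $U_F$ is contractible.
\end{proof}

Let $H$ be the identity component of the Zariski closure of $\rho(\Lambda)$ in the linear
algebraic group $\Aut(F,Y_F)$. It is commutative, and $\Lambda'=\rho^{-1}(H)$ has finite
index in $\Lambda$. Lift $\rho|_{\Lambda'}$ through the exponential map to an additive map
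into the Lie algebra $\mathfrak h$, and extend it to a real linear map
$$V\to\mathfrak h,\qquad v\mapsto\ell_0(v)+\ell(\bar v),$$
where $\ell_0:V\to\mathfrak h$ and $\ell:\bar V\to\mathfrak h$ are complex linear. After
the change of coordinates $(v,x)\mapsto(v,e^{-\ell_0(v)}x)$, the action of $\Lambda'$
becomes
\begin{equation}\label{action}
\lambda\cdot(v,x)=\big(v+\lambda,e^{\ell(\bar\lambda)}x\big).
\end{equation}
We let $\bar V$ act on $F$ through $e^\ell$.

\begin{proposition}\label{product}
If $U$ is Stein, then $U_F\simeq Q\times\bar V$ for a Stein manifold $Q$, with $\bar V$
acting by translation on the second factor.
\end{proposition}

\begin{proof}
The manifold $U'=(V\times U_F)/\Lambda'$ is a finite cover of $U$, so it is Stein. Embed
$\Lambda'$ into $V\oplus\bar V=\Lambda'\otimes\C$ by $\lambda\mapsto(\lambda,\bar\lambda)$.
By \eqref{action}, the group
$$G=(V\oplus\bar V)/\Lambda'\simeq(\C^*)^{2g}$$
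acts holomorphically on $U'$. The projection $U'\to V/\Lambda'=G/\bar V$ is equivariant,
so all stabilizers lie in the torsion-free group $\bar V$.

By Fourier expansion, the weight functions for $G$ span a dense subspace of $\sO(U')$.
Hence they separate points. The stabilizer of a point is therefore the common kernel of
the weights of those weight functions which do not vanish there. So it is an algebraic
subgroup of $G$. Being torsion-free, it is trivial.

Thus the reductive group $G$ acts freely on a Stein manifold. By Snow's theorems
\cite{Sn82}, all orbits are closed and $U'\to Q=U'/G$ is a principal bundle over a Stein
manifold. The fibre $U_F$ of $U'\to G/\bar V$ is a reduction of its structure group to
$\bar V$. As $H^1(Q,\sO_Q)=0$, this principal $\bar V$-bundle is trivial.
\end{proof}

The last step is the argument of Li--Zhou \cite{LZ24}, with $\C^m$ replaced by a product
with $\C$.

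\begin{proposition}\label{floer}
Let $F$ be a projective manifold of dimension $m\ge3$ and $Y_F$ a smooth ample divisor
with $-K_F\sim rY_F$ and $r\ge2$. Suppose that $F\setminus Y_F$ is contractible and
biholomorphic to $Q'\times\C$. Then $r=m+1$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the affine cone over the Fano manifold $Y_F$, polarized by its normal
bundle. Its standard resolution has one exceptional divisor, of discrepancy $r-2\ge0$. So
the minimal discrepancy of the vertex is $r-2$. By \cite[Thm.~1.4]{LZ24}, every Liouville
filling $W$ of the link of $\mathcal C$ with $c_1(W)=0$ satisfies
\begin{equation}\label{LZ}
2(r-2)=\inf\{d\mid SH^{+,S^1}_d(W;\Q)\ne0\}+m-3 .
\end{equation}
Let $f$ be the equation of $Y_F$, and measure it in a positively curved metric. We take
for $W$ a large sublevel set of $-\log\|f\|^2$. It is a contractible Liouville filling of
the link, cf.\ \cite[\S2]{LZ24}.

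Any two exhausting strictly plurisubharmonic functions with complete gradient fields
define exact symplectomorphic structures on a Stein manifold \cite[Thm.~1.4.A]{EG91}.
Hence the completion of $W$ is symplectomorphic to $Q'\times\C$ with a product form. There
every compact set can be displaced by a compactly supported Hamiltonian isotopy. This
implies $SH_*(W)=0$ \cite{Ri13,Ka14}, and then $SH_*^{S^1}(W)=0$ \cite{BO17}. The
tautological exact sequence gives
$$SH^{+,S^1}_d(W;\Q)\simeq\bigoplus_{j\ge0}H_{d+m-1-2j}(W,\partial W;\Q).$$
Since $W$ is contractible, the infimum in \eqref{LZ} is $m+1$. So $r=m+1$.
\end{proof}

We can now prove Item (3). If $(X,Y)$ were not linear, Proposition \ref{roots} would give
$\beta=0$, $m\ge7$ and $r=\frac{m+1}2$. In particular \eqref{ass} would hold. By
Propositions \ref{flat} and \ref{product} the pair $(F,Y_F)$ would then satisfy the
hypotheses of Proposition \ref{floer}, a contradiction.

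\section{Proof of Theorem \ref{thmB}}

We first check the examples. The manifold $X_{A,\mu}$ is the projectivization of a flat
bundle with unipotent holonomy, and $Y_{A,\mu}$ is a divisor of its tautological line
bundle. So $X_{A,\mu}$ is K\"ahler and $Y_{A,\mu}$ is nef. Since $\mu$ is nilpotent,
$\exp:\bar V\to1+\bar V$ is biholomorphic. Hence
$$X_{A,\mu}\setminus Y_{A,\mu}\simeq(V\oplus\bar V)/\Lambda\simeq(\C^*)^{2g}.$$
Thus (3) implies (1), and (1) clearly implies (2).

Assume (2). Then $n=2g$ and $m=g$, and $(X,Y)$ is linear by Theorem \ref{thmA}(3). The
class $c_1(U)$ is the pull-back of $\beta$, so $\beta=0$ and Section \ref{sec:nef}
applies. In Proposition \ref{product} the manifold $Q$ is a point, so the commutative
group $e^{\ell(\bar V)}\subset H$ acts simply transitively on $U_F$. Such a group is its
own centralizer. It therefore contains $\rho(\Lambda)$, and $\Lambda'=\Lambda$. So $X$ is
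given by \eqref{action}.

What remains is the correspondence of Hassett--Tschinkel \cite{HT99}. Write
$(F,Y_F)=(P(W),P(W_0))$, and identify $\Aut(F,Y_F)$ with the group of linear automorphisms
of $W$ which preserve $W_0$ and act trivially on $W/W_0$. Fix $w\in W\setminus W_0$. Then
$\mathfrak n=\ell(\bar V)$ is a space of commuting endomorphisms with
$\mathfrak nW\subset W_0$, and evaluation at $w$ maps $\mathfrak n$ isomorphically onto
$W_0$. The unital algebra $R$ generated by $\mathfrak n$ is commutative with cyclic vector
$w$, so evaluation at $w$ is an isomorphism $R\to W$. Hence $R=\C\oplus\mathfrak n$, and
$\mathfrak n$ is closed under multiplication. If $\mathfrak n$ were not nilpotent, it would
contain an idempotent $u\ne0$. Then $e^{2\pi iu}=1$, although the action is free. So
$\ell$ transports a nilpotent multiplication $\mu$ to $\bar V$, and (3) follows.

Finally, consider an isomorphism of pairs $X_{A,\mu}\to X_{A',\mu'}$. It induces a
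biholomorphic map $A\to A'$. Composing with an element of $(V\oplus\bar V)/\Lambda$, we
may assume that this map is a group isomorphism, and we use it to identify $A$ with $A'$.
The isomorphism of pairs is then given by a holomorphic map
$\Psi:V\to\operatorname{Hom}(R,R')$ with invertible values, normalized to induce the
identity on $R/\bar V=R'/\bar V$, such that
$$\Psi(v+\lambda)=e^{\bar\lambda}\,\Psi(v)\,e^{-\bar\lambda}\qquad(\lambda\in\Lambda).$$
By nilpotency $\Psi$ has polynomial growth, so it is a polynomial. As $\Lambda$ is Zariski
dense in $V\oplus\bar V$, the identity holds with $\lambda$ and $\bar\lambda$ as
independent variables. Hence $\Psi$ is constant, and is an isomorphism of modules over
$\operatorname{Sym}\bar V$. So $R$ and $R'$ are the same quotient of
$\operatorname{Sym}\bar V$, which means $\mu=\mu'$. The converse is clear.

\section{Boundaries which are not assumed nef}\label{sec:rest}

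In low dimension the positivity assumption in Theorem \ref{thmB} can be dropped.

\begin{proposition}\label{dim4}
Let $X$ be a compact K\"ahler manifold and $Y$ a smooth connected hypersurface with
$X\setminus Y\simeq(\C^*)^n$. If $n\le4$, then $Y$ is nef.
\end{proposition}

\begin{proof}
By Theorem \ref{thmA}, $n$ is even. The complement of a negative curve in a compact surface
is not Stein, by Grauert's contraction theorem and the Riemann extension theorem. This
settles $n=2$.

Let $n=4$. By Theorem \ref{thmA}(1), the pair is linear over a two-dimensional torus $A$,
and $U$ is a torsor under the rank two bundle $\sE=\sF^*$. Since $T_U$ is trivial,
$c_1(\sE)=0$ and $c_2(\sE)=0$. It suffices to show that $\sE$ is numerically flat, for then
$\sV$ is nef. Fix a K\"ahler class $\omega$ on $A$. If $\sE$ is stable, it is Hermitian
flat \cite{UY86}. Otherwise there is an exact sequence
$$0\to M\to\sE\to\mathcal I_T\otimes M'\to0,$$
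where $T$ is finite and $M,M'$ are line bundles with $c_1(M')=-c_1(M)$ and
$M\cdot\omega\ge0$. From $c_2(\sE)=0$ we get $M^2=\operatorname{length}T\ge0$. So the
Hermitian form of $M$ is semipositive. If it is zero, then $T$ is empty and $\sE$ is
numerically flat. We exclude the other two cases.

\emph{Rank two.} Here $M$ is ample and $H^1(A,M')=0$. Let $C\subset A$ be a smooth curve
disjoint from $T$. The class of the torsor $U|_C$ maps to zero in $H^1(C,M')$. So $U$
contains a torsor under $M|_C$ as a closed submanifold. This torsor is the complement of a
section of self-intersection $-M\cdot C<0$ in a ruled surface, so it is not Stein.

\emph{Rank one.} Here $T$ is empty, and $c_1(M)$ is the pull-back of a positive class
under a quotient map $q:A\to E$ onto an elliptic curve, with connected fibres. Let $U'=U/M$
be the induced torsor under $M'$. If $M'$ is non-trivial on the fibres of $q$, then
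$H^1(A,M')=0$ and $U'$ has a section; put $S=E$. Otherwise $M'=q^*M_0'$ with
$\deg M_0'<0$, and $H^1(A,M')=H^1(E,M_0')$. Then $U'=S\times_EA$ for an affine line bundle
$S\to E$. In both cases $S\to E$ is a homotopy equivalence and $U'$ contains $S\times_EA$.

The torsor $U\to U'$ under $M$ is non-trivial on every fibre of $S\times_EA\to S$, because
$U$ contains no compact curve. These fibres are elliptic curves on which $M$ has degree
zero, so $M$ is trivial on them. Thus $M=q^*M_0$ with $\deg M_0>0$. As
$R^1q_*\sO_A\simeq\sO_E$, the classes of the restricted torsors form a nowhere vanishing
section of the pull-back of $M_0$ to $S$. This contradicts $\deg M_0>0$.
\end{proof}

For $\C^a\times(\C^*)^b$ nefness can fail. The following is a variant of an example in
\cite{HP21}.

\begin{example}
Let $A$ be an elliptic curve, $\sV_0$ the non-split extension of $\sO_A$ by $\sO_A$, and
$M$ a line bundle of positive degree. Put $\sV=\sV_0\oplus M\oplus M^{-1}$ and
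$\sF=\sV/\sO_A$. Then $\PP(\sV)\setminus\PP(\sF)$ is a topologically trivial vector bundle
of rank two over Serre's surface $(\C^*)^2$. By Grauert's Oka principle it is biholomorphic
to $\C^2\times(\C^*)^2$. The divisor $\PP(\sF)$ is not nef, since $\sV$ has the quotient
$M^{-1}$.
\end{example}

We are left with

\begin{problem}
Let $X$ be a compact K\"ahler manifold and $Y$ a smooth connected hypersurface with
$X\setminus Y\simeq(\C^*)^n$, where $n\ge6$. Is $Y$ nef?
\end{problem}

By Theorem \ref{thmA}(1), this is a question about vector bundles on tori unless
$n\equiv6$ mod $8$ and $n\ge14$.

\end{document}
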